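\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\overline{\mathcal{G}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Well-posedness of the stochastic vector advection equation\\
by a Gaussian test function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Flandoli and
Olivera for the vector advection equation with $L^p$ drift and infinite
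dimensional noise. Both parts follow from one energy inequality, tested against
an explicit Gaussian. The argument also bounds all moments of the solution
uniformly in space and time.
\end{abstract}

\section{Introduction}

Let $(W^k)_{k\ge1}$ be independent Brownian motions on a complete filtered
probability space $(\Omega,\mathcal F,\mathcal F_t,\mathbb P)$. We study the
equation
\begin{equation}\label{adv}
dB+(v\cdot\nabla B-B\cdot\nabla v)\,dt
+\sum_{k}(\sigma_k\cdot\nabla B-B\cdot\nabla\sigma_k)\circ dW^k_t=0,
\qquad B(0)=B_0,
\end{equation}
for a random vector field $B$ on $[0,T]\times\R^d$. It describes a magnetic
field carried and stretched by an incompressible random flow. The fields
$\sigma_k$ are regular and nondegenerate, while the mean velocity only satisfies
\begin{equation}\label{hv}
v\in L^\infty(0,T;L^p(\R^d;\R^d)),\qquad p>d,\quad p\ge2,\qquad \dv v=0.
\end{equation}

The regularizing effect of noise on (\ref{adv}) was shown in \cite{FMN} for
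H\"older drifts and constant $\sigma_k$; see \cite{BT} for an extension to
$k$-forms and variable $\sigma_k$. Under (\ref{hv}), Flandoli and Olivera
\cite{FO} proved that a quasiregular weak solution exists, and that it is unique
among those adapted to the Brownian filtration. Their proof works in $L^2$. It
combines a G\aa rding inequality, interpolation in fractional Sobolev spaces, a
componentwise It\^o--Stratonovich computation for the second moments, two energy
estimates, and the variational theorem of Lions.

We prove the same theorem by working in $L^\infty$. The simplifications are the
following.
i) The second moment $\E[B\otimes B]$ and the weighted means used for uniqueness
solve the same parabolic system, written on tensors of rank two and one. This is
just the Leibniz rule.
ii) Testing the energy inequality of this system against a Gaussian bounds the
maximum of a solution by its initial maximum. The drift enters only through its
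integrals against the Gaussian, which H\"older's inequality controls. No Sobolev
inequality, interpolation or Moser iteration is involved.
iii) This one bound gives both the compactness needed for existence and the
uniqueness. It also gives the boundedness of the weighted means, which is part of
the definition of solution but is not verified in \cite{FO} for general noise,
and the estimate $\sup_{t,x}\E|B|^2<\infty$, obtained there only for constant
$\sigma_k$.

Several ingredients come from earlier work. We keep from \cite{FO} the overall
scheme of regularization and weak limit. Testing with stochastic exponentials is
the method of \cite{FNO,FO}, related to the Wiener chaos argument of \cite{M}.
Closed systems for moments, with the derivative of the drift removed by parts,
come from \cite{BFGM}. Luo and Zhao \cite{LZ} recently combined tensor moments
with weighted energy inequalities to construct flows for critical form-bounded
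coefficients, a range that our argument does not reach. Backward heat kernels are
classical test functions in local energy inequalities, as in \cite{CKN}, and
freezing their coefficients is the first step of Levi's parametrix method
\cite{F}. Our contribution is to show that these last two devices suffice for the
whole theorem. We quote three general facts, none of which concerns rough drifts:
the totality of stochastic exponentials, the solvability of the equation with
smooth coefficients, and the Lions--Magenes lemma on continuity in time.

Section \ref{s2} contains the definitions and the statements, and Section
\ref{s3} the maximum estimate. Existence and uniqueness are deduced from it in
Sections \ref{s4} and \ref{s5}.

\section{Main results}\label{s2}

We write $\langle\cdot,\cdot\rangle$ for the pairing of $L^2(\R^d)$ and
$\|\cdot\|_q$ for the norm of $L^q$. Test fields $\phi$ belong to
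$C_c^\infty(\R^d;\R^d)$, and $D$ denotes an arbitrary ball.

\subsection{It\^o formulation}

Let $R_{ij}$ be the linear map $\xi\mapsto\xi^ie_j$ on $\R^d$, extended to
$(\R^d)^{\otimes m}$ by the Leibniz rule. The Lie derivative of a tensor field
$U:\R^d\to(\R^d)^{\otimes m}$ along a vector field $X$ is
\[
L_XU=X\cdot\nabla U-S_XU,\qquad S_X=\sum_{i,j}\partial_iX^j\,R_{ij}.
\]
In particular $L_XB=X\cdot\nabla B-B\cdot\nabla X$ for a vector field $B$, and
\begin{equation}\label{leib}
L_X(U\otimes U')=L_XU\otimes U'+U\otimes L_XU'.
\end{equation}
Put $L_k=L_{\sigma_k}$ and $\cL=\frac12\sum_kL_k^2$. As in \cite{FO}, equation
(\ref{adv}) is understood in its It\^o form
\begin{equation}\label{ito}
dB+L_vB\,dt+\sum_kL_kB\,dW^k_t=\cL B\,dt.
\end{equation}
If $X$ and $B$ are divergence free, integration by parts gives
\begin{equation}\label{T}
-\langle L_XB,\phi\rangle=\langle B,T_X\phi\rangle,\qquad
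(T_X\phi)^i:=\sum_jX^j(\partial_j\phi^i-\partial_i\phi^j).
\end{equation}

\subsection{Stochastic exponentials}

Let $(\cG_t)$ be the completed filtration generated by the $W^k$. For $n\ge1$ and
$f\in L^2(0,T;\R^n)$ set
\[
e_f(t)=\exp\Big(\sum_{k\le n}\int_0^tf_k\,dW^k-\frac12\int_0^t|f|^2ds\Big).
\]
Then $de_f=\sum_{k\le n}f_ke_f\,dW^k$ and $\E e_f(t)^2\le\exp\int_0^T|f|^2ds$.
The next fact is \cite[Lemma 1.1.2]{N}, together with the continuity of
$f\mapsto e_f(t)\in L^2(\Omega)$.

\begin{lemma}\label{total}
The variables $e_f(t)$, with $n\ge1$ and $f$ bounded, span a dense subspace of
$L^2(\Omega,\cG_t)$.
\end{lemma}

\subsection{Assumptions on the noise}

The fields $\sigma_k\in C^2(\R^d;\R^d)$ are divergence free, with
$\sum_k|\sigma_k(x)|^2<\infty$ for every $x$. Their covariance
$Q(x,y)=\sum_k\sigma_k(x)\otimes\sigma_k(y)$ satisfies
\begin{equation}\label{hQ}
Q\in C_b^2(\R^d\times\R^d),\qquad Q(x,x)\ge\nu\,\mathrm{Id}
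\quad\text{for some }\nu>0\text{ and all }x.
\end{equation}
These hypotheses are in force throughout. Section \ref{s31} shows that the formal
adjoint $\cL^*$ sends test fields to continuous fields with compact support.

\subsection{Definition of solution and main result}

The initial condition is deterministic and satisfies
\begin{equation}\label{hB}
B_0\in L^4\cap L^\infty(\R^d;\R^d),\qquad\dv B_0=0.
\end{equation}

\begin{definition}\label{def}
A random vector field $B$, square integrable on $\Omega\times[0,T]\times D$ for
every $D$, is a \emph{quasiregular weak solution} of (\ref{adv}) if:

i) $\dv B=0$ for almost every $(\omega,t)$;

ii) each process $\langle B(t),\phi\rangle$ has a modification which is a
continuous $\mathcal F_t$-semimartingale;

iii) for all $\phi$ and $t$, almost surely,
\begin{equation}\label{weak}
\langle B(t),\phi\rangle=\langle B_0,\phi\rangle
+\int_0^t\langle B,T_v\phi+\cL^*\phi\rangle\,ds
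+\sum_k\int_0^t\langle B,T_{\sigma_k}\phi\rangle\,dW^k_s;
\end{equation}

iv) for all $n$ and $f\in L^2(0,T;\R^n)$, the function
$V(t,x)=\E[B(t,x)e_f(t)]$ is bounded, belongs to
$C([0,T];L^2)\cap L^2(0,T;H^1)$, and is a weak solution of
\begin{equation}\label{Veq}
\partial_tV+L_{v+h}V=\cL V,\qquad h(t,x)=\sum_{k\le n}f_k(t)\sigma_k(x).
\end{equation}
We say \emph{locally quasiregular} if iv) holds with the spatial spaces $L^2,H^1$
replaced by $L^2_{loc},H^1_{loc}$.
\end{definition}

The equation in iv) already follows from iii). Indeed, It\^o's product rule gives
\begin{equation}\label{Vweak}
\E[\langle B(t),\phi\rangle e_f(t)]=\langle B_0,\phi\rangle
+\int_0^t\langle V,T_{v+h}\phi+\cL^*\phi\rangle\,ds.
\end{equation}
The term with $h$ is the covariation. The stochastic integrals have mean zero
because the suprema and the martingale parts of both factors are square
integrable. The left side equals $\langle V(t),\phi\rangle$ whenever $B(t)$ is
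square integrable on each $\Omega\times D$, hence for almost every $t$.

\begin{theorem}\label{exist}
Assume (\ref{hv}), (\ref{hQ}) and (\ref{hB}). Then (\ref{adv}) has a
$\cG_t$-adapted, locally quasiregular weak solution. It satisfies
\begin{equation}\label{second}
\E|B(t,x)|^2\le C\|B_0\|_\infty^2\qquad\text{for all $t$ and almost all $x$},
\end{equation}
with $C$ independent of $B_0$. If $B_0\in L^2$, this solution is quasiregular.
\end{theorem}

\begin{theorem}\label{uniq}
Under the same assumptions, let $B^1,B^2$ be quasiregular, or just locally
quasiregular, weak solutions with the same initial condition. If
$\langle B^i(t),\phi\rangle$ is $\cG_t$-adapted for $i=1,2$ and all $\phi$, then
$B^1=B^2$.
\end{theorem}

\begin{remark}
We have corrected two misprints in the definition given in the arXiv version of
\cite{FO}: a repeated factor $\frac12$ in front of $\cL^*$, and the sign of $h$,
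which is $+$ in the proofs there. Moreover, existence is stated there without the
condition $B_0\in L^2$, although the proof uses it. The condition is necessary,
since iv) and (\ref{Vweak}) force $B_0=V(0)\in L^2$. It does not follow from
(\ref{hB}), as the field $(1+|x|^2)^{-(d+2)/4}(-x_2,x_1,0,\dots,0)$ shows. Theorem
\ref{exist} thus gives a quasiregular solution whenever one can exist, and the
local version covers all the remaining data.
\end{remark}

\section{Preliminaries on the operator $\cL$ and the maximum estimate}\label{s3}

We use (\ref{hv}) only through the following property of a vector field $b$:
\begin{equation}\label{drift}
|b|\le K+\beta,\qquad\beta\ge0,\qquad\|\beta(t)\|_p\le K\ \text{ for a.e. }t,
\end{equation}
where $p>d$, $p\geq2$ and $p$ is finite. (A bounded drift satisfies it with
$\beta=0$.) In this section $C$ depends only on $d,p,T,\nu,K,\|Q\|_{C_b^2}$ and
the rank of the tensors.

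\subsection{The differential operator $\cL$}\label{s31}

By (\ref{hQ}),
\[
\sum_k|\sigma_k(x)-\sigma_k(y)|^2
=\operatorname{tr}\big(Q(x,x)-Q(x,y)-Q(y,x)+Q(y,y)\big)\le C|x-y|^2.
\]
So the difference quotients of $(\sigma_k)_k$ are bounded in $\ell^2$, and
converge weakly there. Consequently
$\sum_k(|\sigma_k|^2+|\nabla\sigma_k|^2)\le C$, and the series for $Q$ may be
differentiated termwise once in $x$ and once in $y$. Set
\[
a(x)=\tfrac12Q(x,x),\qquad M_i=\sum_k\sigma_k^iS_{\sigma_k},\qquad
N=\sum_kS_{\sigma_k}^2.
\]
The entries of $M_i$ and $N$ are fixed linear combinations of, respectively,
first and second derivatives of $Q$ on the diagonal. Thus $a,M_i\in C_b^1$ and
$N\in C_b$. Since $\dv\sigma_k=0$, we have
$L_k^2U=\sum_i\partial_i(\sigma_k^iL_kU)-S_{\sigma_k}L_kU$. Summing over $k$, in
the sense of distributions,
\begin{equation}\label{L}
\cL U=\dv(a\nabla U)-\frac12\sum_i\big(\partial_i(M_iU)+M_i\partial_iU\big)
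+\frac12NU.
\end{equation}
Hence $\cL$ is bounded from $H^1$ to $H^{-1}$. Also, the coefficients of $\cL^*$
are fixed linear combinations of the derivatives of $Q$ of order at most two on
the diagonal.

Consider now, for tensor fields of any rank, the system
\begin{equation}\label{sys}
\partial_tU+L_bU=\cL U.
\end{equation}
We remove the derivative from $b$ by writing
$\partial_ib^j\,U=\partial_i(b^jU)-b^j\partial_iU$. By (\ref{L}) the system then
takes the form
\begin{equation}\label{form}
\partial_tU=\dv(a\nabla U+F)+G,\qquad
|F|\le Cg|U|,\quad|G|\le Cg(|U|+|\nabla U|),
\end{equation}
where $g=1+|b|$. A \emph{bounded weak solution} of (\ref{sys}) is a bounded
function in $C([0,T];L^2_{loc})\cap L^2(0,T;H^1_{loc})$ which satisfies
(\ref{form}) in the sense of distributions. For divergence free vector fields $U$
and $b$, this agrees with the weak form based on (\ref{T}).

\subsection{The energy inequality and the maximum estimate}

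\begin{lemma}\label{energy}
Let $b\in L^2(0,T;L^p+L^\infty)$ and let $U$ be a bounded weak solution of
(\ref{sys}). Let $\rho\ge0$ be smooth on $[0,t]\times\R^d$, with
$\rho,\partial_s\rho,\nabla\rho,\nabla^2\rho=O(e^{-c|x|})$ for some $c>0$. Then
\[
\Big[\int\rho|U|^2dx\Big]_0^t+\frac\nu2\int_0^t\!\!\int\rho|\nabla U|^2
\le\int_0^t\!\!\int|U|^2
\big(\partial_s\rho+\dv(a\nabla\rho)+Cg^2\rho+Cg|\nabla\rho|\big).
\]
\end{lemma}

\begin{proof}
Suppose first that $\rho$ has compact support. Testing (\ref{form}) with
$2\rho U$ gives
\[
\Big[\int\rho|U|^2dx\Big]_0^t=\int_0^t\!\!\int
\big(|U|^2\partial_s\rho-2(a\nabla U+F)\cdot\nabla(\rho U)+2\rho\,G\cdot U\big).
\]
To justify this, mollify the equation in $x$, test with $2\rho$ times the
mollified $U$, and pass to the limit. This is possible because
$a\nabla U+F\in L^2_{loc}$ and $G\in L^1_{loc}$, while the mollifications of $U$
converge in $L^2(0,T;H^1_{loc})$ and boundedly almost everywhere. Now
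\[
-2a\nabla U\cdot\nabla(\rho U)\le-\nu\rho|\nabla U|^2-a\nabla\rho\cdot\nabla|U|^2,
\]
and the last term integrates to $\int|U|^2\dv(a\nabla\rho)$. By Young's
inequality and $g\ge1$, the terms containing $F$ and $G$ are at most
\[
Cg|U|\big(\rho|\nabla U|+\rho|U|+|\nabla\rho||U|\big)
\le\frac\nu2\rho|\nabla U|^2+C\big(g^2\rho+g|\nabla\rho|\big)|U|^2.
\]
For general $\rho$, use $\rho\,\chi(x/R)$ with a smooth cutoff $\chi$ and let
$R\to\infty$. Fatou's lemma applies to the term with $\nabla U$, and dominated
convergence to the others.
\end{proof}

\begin{proposition}\label{max}
If $b$ satisfies (\ref{drift}), every bounded weak solution of (\ref{sys}) obeys
\[
\|U(t)\|_\infty\le C\|U(0)\|_\infty,\qquad t\in[0,T].
\]
\end{proposition}

\begin{proof}
Fix $x_0$ and let $\gamma_r$ be the Gaussian density with mean $x_0$ and
covariance $2r\,a(x_0)$. It solves $\partial_r\gamma_r=\dv(a(x_0)\nabla\gamma_r)$.
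Let $0<r\le T+1$. Since $a\in C^1_b$, scaling gives
\[
\int\big|\dv(a\nabla\gamma_r)-\partial_r\gamma_r\big|
\le C\int\big(|\nabla\gamma_r|+|x-x_0||\nabla^2\gamma_r|\big)\le Cr^{-1/2}.
\]
Since $p\ge2$ and $\gamma_r\le Cr^{-d/2}$, H\"older's inequality gives
\begin{align*}
\int g^2\gamma_r&\le C+C\Big(\int\beta^p\gamma_r\Big)^{2/p}\le Cr^{-d/p},\\
\int g|\nabla\gamma_r|&\le\Big(\int g^2\gamma_r\Big)^{1/2}
\Big(\int\frac{|\nabla\gamma_r|^2}{\gamma_r}\Big)^{1/2}
\le Cr^{-\frac12-\frac d{2p}}.
\end{align*}
All three bounds are at most $Cr^{-\theta}$, uniformly in $x_0$, where
$\theta=\frac12+\frac d{2p}<1$.

The function $y(s)=\|U(s)\|_\infty^2$ is bounded and lower semicontinuous. Lemma
\ref{energy} with $\rho(s)=\gamma_{t-s+\delta}$ and $0<\delta\le1$ yields
\[
\int\gamma_\delta|U(t)|^2dx\le y(0)+C\int_0^t(t-s)^{-\theta}y(s)\,ds.
\]
As $\delta\to0$, the left side tends to $|U(t,x_0)|^2$ at every Lebesgue point
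$x_0$ of $|U(t)|^2$. So $y(t)$ is bounded by the right side. Choose $\mu>0$ with
$C\int_0^\infty r^{-\theta}e^{-\mu r}dr\le\frac12$. The finite number
$Y=\sup_te^{-\mu t}y(t)$ then satisfies $Y\le y(0)+\frac12Y$, whence
$y(t)\le2e^{\mu T}y(0)$.
\end{proof}

\section{Existence}\label{s4}

We solve a regularized equation, estimate its solution and its weighted means,
and take a weak limit.

Let $v^\eps,\sigma_k^\eps,B_0^\eps$ be the convolutions in $x$ of
$v,\sigma_k,B_0$ with a standard mollifier $\eta_\eps$. They are divergence free.
The field $v^\eps$ satisfies (\ref{drift}) with $\beta^\eps=\beta*\eta_\eps$ and
the same $K$. The new covariance $Q*(\eta_\eps\otimes\eta_\eps)$ has $C_b^2$ norm
at most that of $Q$, and converges to $Q$ uniformly and in $C^2_{loc}$. For small
$\eps$ it satisfies (\ref{hQ}) with $\nu/2$. Hence the constants of Section
\ref{s3} are uniform in $\eps$. We denote the regularized operator by $\cL_\eps$.

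We use the following special case of \cite[Theorem 3.1]{GGK}. Consider a linear
system
\[
du=\Big(\frac12\sum_{i,j,k}s_k^is_k^j\partial_i\partial_ju
+\sum_iZ_i\partial_iu+Z_0u\Big)dt+\sum_k(s_k\cdot\nabla u+n_ku)\,dW^k_t,
\]
with matrix valued $Z_i,Z_0,n_k$. Suppose the coefficients are measurable and
have bounded $x$-derivatives of all orders $\ge0$ (in $\ell^2$, for $s_k$ and
$n_k$). Suppose also that each $Z_i-\sum_ks_k^in_k$ is a scalar function times
the identity. Then every deterministic datum in $W^{m,4}$, $m\ge1$, gives a
unique $\cG_t$-adapted solution with paths in $L^4(0,T;W^{1,4})$. It is continuous
in $W^{m-1,4}$, and $\sup_t\|u(t)\|_{W^{m,4}}$ has finite moments of all orders.

For the regularized version of (\ref{ito}) we have $s_k=-\sigma_k^\eps$ and
$n_k=S_{\sigma_k^\eps}$. By (\ref{L}), $Z_i$ equals
$-M_i^\eps=\sum_ks_k^in_k$ up to a scalar, so the result applies for every $m$.
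We obtain a solution $B^\eps$ with datum $B_0^\eps$ which is smooth in $x$, and
the suprema over $(t,x)$ of $B^\eps$ and its $x$-derivatives have finite moments.
These moments depend on $\eps$ and serve only to justify the computations below.
Finally, $\dv L_XB=X\cdot\nabla\dv B$ when $\dv X=0$. Thus $\dv B^\eps$ solves the
scalar version of the equation with zero datum, and vanishes by uniqueness.

\subsection{Estimates on $B^\eps$}\label{s41}

If two smooth tensor fields $U,U'$ solve the regularized equation (\ref{ito}), so
does $U\otimes U'$. For the first order terms this is (\ref{leib}). For the
remaining terms of It\^o's product formula, (\ref{leib}) applied twice gives
\[
\tfrac12L_k^2U\otimes U'+\tfrac12U\otimes L_k^2U'+L_kU\otimes L_kU'
=\tfrac12L_k^2(U\otimes U').
\]
Taking expectations, we see that $u=\E[B^\eps\otimes B^\eps]$ is a bounded weak
solution of $\partial_tu+L_{v^\eps}u=\cL_\eps u$. By Proposition \ref{max},
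\begin{equation}\label{Beps}
\E|B^\eps(t,x)|^2=\operatorname{tr}u(t,x)\le C\|B_0\|_\infty^2,
\end{equation}
uniformly in $\eps,t,x$.

\subsection{Estimates on $\E[B^\eps e_f]$}

Fix $f\in L^2(0,T;\R^n)$ and put $V^\eps=\E[B^\eps e_f]$. From now on $C$ may also
depend on $f$ and $\|B_0\|_\infty$. By (\ref{Beps}) and the Cauchy--Schwarz
inequality, $|V^\eps|\le C$. By (\ref{Vweak}), $V^\eps$ is a bounded weak solution
of the regularized system (\ref{sys}) with $b=v^\eps+h^\eps$. For this drift,
since $p\ge2$,
\begin{equation}\label{g}
g^2\le C\big(1+|f(t)|^2+(\beta^\eps)^p\big),\qquad
\int_0^T\!\!\int(\beta^\eps)^p\le TK^p.
\end{equation}
Apply Lemma \ref{energy} with $\rho_\lambda(x)=\exp(-\lambda\sqrt{1+|x|^2})$,
$0<\lambda\le1$. We have $\rho_\lambda\le1$ and
$|\nabla\rho_\lambda|+|\nabla^2\rho_\lambda|\le C\rho_\lambda$, so the right side
of the lemma is at most
\[
C\int_0^t\!\!\int g^2\rho_\lambda|V^\eps|^2
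\le C+C\int_0^t(1+|f|^2)\int\rho_\lambda|V^\eps|^2dx\,ds.
\]
Gronwall's lemma gives, with $C$ independent of $\eps$ and $\lambda$,
\begin{equation}\label{Veps}
\sup_t\int\rho_\lambda|V^\eps(t)|^2+\int_0^T\!\!\int\rho_\lambda|\nabla V^\eps|^2
\le C\Big(1+\int\rho_\lambda|B_0^\eps|^2\Big).
\end{equation}

\subsection{Passage to the limit}

By (\ref{Beps}), along a sequence $\eps\to0$ the fields $B^\eps$ converge weakly
in every $L^2(\Omega\times[0,T]\times D)$. The limit $B$ is divergence free and
progressively measurable for $(\cG_t)$. For each $\phi$, the fields
\[
T_{v^\eps}\phi+\cL_\eps^*\phi\qquad\text{and}\qquad(T_{\sigma_k^\eps}\phi)_k
\]
are supported in $\operatorname{supp}\phi$. They converge to their unregularized
counterparts in $L^2([0,T]\times\R^d)$ and in $L^2(\R^d;\ell^2)$, respectively.
The Lebesgue and It\^o integrals in (\ref{weak}) are bounded linear maps into
$L^2(\Omega)$, hence weakly continuous. Therefore, for every $t$,
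$\langle B^\eps(t),\phi\rangle$ converges weakly in $L^2(\Omega)$ to the right side
of (\ref{weak}), which is a continuous semimartingale.

Together with (\ref{Beps}), this shows that $B^\eps(t)$ converges weakly in each
$L^2(\Omega\times D)$ for every $t$. The limit equals $B(t)$ for almost every $t$,
and we take it as the definition of $B(t)$ at the other times. Properties
i)--iii) and adaptedness follow. So does (\ref{second}), because this bound
defines a closed convex subset of $L^2(\Omega\times D)$.

It remains to check iv). For every $t$, $V^\eps(t)$ converges weakly in
$L^2_{loc}$ to $V(t)=\E[B(t)e_f(t)]$. Thus $V$ is bounded and divergence free, and
satisfies (\ref{Veps}) with $B_0$ in place of $B_0^\eps$. In particular
$V\in L^2(0,T;H^1_{loc})$. If $B_0\in L^2$, letting $\lambda\to0$ gives
$V\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. By (\ref{Vweak}), $V$ solves
(\ref{Veq}), that is,
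\[
\partial_tV=\cL V-\sum_i\partial_i(b^iV-V^ib),\qquad b=v+h.
\]
As in (\ref{g}), $|b|^2|V|^2\le C(1+|f|^2)|V|^2+C\beta^p$. This is integrable on
each $[0,T]\times D$, and on $[0,T]\times\R^d$ when $B_0\in L^2$. Hence
$\partial_tV$ belongs to $L^2(0,T;H^{-1}_{loc})$, and to $L^2(0,T;H^{-1})$ in the
second case.

By the Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Te}, a function in
$L^2(0,T;H^1)$ with time derivative in $L^2(0,T;H^{-1})$ has a version in
$C([0,T];L^2)$. We apply this to $\chi V$ with $\chi\in C_c^\infty(\R^d)$, and to
$V$ itself when $B_0\in L^2$. The continuous version equals $V$ at every time,
since $\langle V(t),\phi\rangle$ is continuous by (\ref{Vweak}). Theorem
\ref{exist} is proved.

\subsection{Extra regularity}

By Section \ref{s41} and induction, every tensor power of $B^\eps$ solves the
regularized equation. Since $|B^\eps|^{2m}$ is a linear function of
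$(B^\eps)^{\otimes2m}$, Proposition \ref{max} applied to
$\E[(B^\eps)^{\otimes2m}]$ bounds $\E|B^\eps|^{2m}$. The bound passes to the weak
limit by convexity. So for every $m\ge1$,
\[
\E|B(t,x)|^{2m}\le C_m\|B_0\|_\infty^{2m}
\qquad\text{for all $t$ and almost all $x$}.
\]

\section{Uniqueness}\label{s5}

\begin{proof}[Proof of Theorem \ref{uniq}]
\textit{Step 1. The weighted means vanish.} Let $B=B^1-B^2$, let $f$ be bounded,
and put $V=\E[Be_f]$. By iv), $V$ is a bounded weak solution of (\ref{sys}) with
$b=v+h$, and $V(0)=0$ by (\ref{Vweak}). Since $h$ is bounded, $b$ satisfies
(\ref{drift}). Proposition \ref{max} gives $V=0$.

\textit{Step 2. Conclusion.} By (\ref{Vweak}) again,
$\E[\langle B(t),\phi\rangle e_f(t)]=0$ for all $t$, all $\phi$ and all bounded
$f$. The variable $\langle B(t),\phi\rangle$ is square integrable by (\ref{weak})
and $\cG_t$-measurable by assumption, so it vanishes by Lemma \ref{total}. Letting
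$\phi$ run through a countable dense set, we obtain $B(t)=0$ almost surely, for
every $t$.
\end{proof}

\end{document}
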